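\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Tm}{T_{\mathrm{max}}}

\begin{document}
\title{A Short Proof of Global Existence and Uniform Boundedness in a Fully
Parabolic Keller--Segel System with Signal-dependent Motility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the global existence theorem of Xiao and Jiang for
the system $u_t=\Delta(u\gamma(v))$, $\tau v_t-\Delta v+v=u$ with a
non-monotonic motility $\gamma$, in any dimension. Their condition
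$\limsup_{\xi\to\infty}\gamma(\xi)<1/\tau$ is relaxed to
$\limsup_{\xi\to\infty}\gamma(\xi)<\infty$. The same estimates give their
uniform boundedness theorem for motilities with positive upper and lower
bounds. The proof rests on one monotonicity formula for a truncated potential
of $u$. Apart from local solvability, it needs only the classical Gaussian
bounds for the Neumann heat kernel.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb{R}^N$, $N\geq1$, be a smooth bounded domain with
outer normal $\nu$, and let $\tau>0$. This paper deals with classical
solutions of the Keller--Segel system
\begin{subequations}\label{ks}
\begin{align}
&u_t=\Delta(u\gamma(v)), &&(x,t)\in\Omega\times(0,\infty),\label{ks1}\\
&\tau v_t-\Delta v+v=u, &&(x,t)\in\Omega\times(0,\infty),\label{ks2}\\
&\nabla(u\gamma(v))\cdot\nu=\nabla v\cdot\nu=0,
 &&(x,t)\in\partial\Omega\times(0,\infty),\label{ks3}\\
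&u(x,0)=u_0(x),\quad v(x,0)=v_0(x), &&x\in\Omega,
\end{align}
\end{subequations}
for a cell density $u$ and a signal concentration $v$. We always assume that
\begin{equation}\label{A0}\tag{A0}
\gamma\in C^3((0,\infty)),\qquad \gamma>0,
\end{equation}
and that
\begin{equation}\label{ini}
u_0\in C^0(\bar\Omega),\quad v_0\in W^{1,\infty}(\Omega),\qquad
u_0\geq0,\quad u_0\not\equiv0,\quad v_0>0\ \text{ on }\bar\Omega .
\end{equation}
The model goes back to \cite{KS}. It describes cells whose motility depends
on the local value of the signal, which is attractive where $\gamma'<0$ and
repulsive where $\gamma'>0$.

Tao and Winkler \cite{TW} obtained bounded classical solutions in convex
planar domains when $\gamma$, $1/\gamma$ and $\gamma'$ are bounded. For
non-increasing $\gamma$ with limit below $1/\tau$, global existence is due to
Fujie and Jiang \cite{FJ} for $N=2$ and to Fujie and Senba \cite{FS} for
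$N\geq3$; see also \cite{JLZ}. Xiao and Jiang \cite[Theorem 1.1]{XJ} then
proved global existence in every dimension, without monotonicity, under the
condition $\limsup_{\xi\to\infty}\gamma(\xi)<1/\tau$. More recently, Jiang and
Lauren\c{c}ot \cite{JL} treated the case
$\liminf_{\xi\to\infty}\gamma(\xi)>1/\tau$, in which $\gamma$ may be unbounded.

Our first aim is a short proof of the theorem of Xiao and Jiang. The threshold
$1/\tau$ plays no role in it, so we obtain the following stronger statement.

\begin{theorem}\label{TH1}
Let $N\geq1$. Assume \eqref{A0}, \eqref{ini} and
\begin{equation}\label{A1}\tag{A1}
\limsup_{\xi\to\infty}\gamma(\xi)<\infty .
\end{equation}
Then \eqref{ks} has a unique global non-negative classical solution
\[
(u,v)\in C(\bar\Omega\times[0,\infty);\mathbb{R}^2)\cap
C^{2,1}(\bar\Omega\times(0,\infty);\mathbb{R}^2).
\]
\end{theorem}

\begin{remark}
The motility $\gamma(\xi)=e^{-\xi}+(2/\tau)\sin^2\xi$ satisfies \eqref{A1}
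but is covered by neither \cite{XJ} nor \cite{JL}. We know of no earlier proof
of global classical solvability for such motilities.
\end{remark}

Our second aim is boundedness. The estimates behind Theorem \ref{TH1} also
yield \cite[Theorem 1.2]{XJ}, in the following form. We write $\|\cdot\|_q$
for the norm of $L^q(\Omega)$ and $u(t)$ for $u(\cdot,t)$.

\begin{theorem}\label{TH2}
In the setting of Theorem \ref{TH1}, assume in addition that
\begin{equation}\label{A2}\tag{A2}
\liminf_{\xi\to\infty}\gamma(\xi)>0 .
\end{equation}
Then $\sup_{t\geq0}\big(\|u(t)\|_\infty+\|v(t)\|_{W^{1,\infty}}\big)<\infty$.
\end{theorem}

The proof in \cite{XJ} first compares $v$ with the potential
$w=(I-\Delta)^{-1}u$ of \cite{FJ}. To pass from a bound on $v$ to a bound on
$u$, it then uses De Giorgi classes for $w$, Schauder theory for $v$, Amann's
evolution operators, $L^q$ energy estimates and a Moser iteration. The later
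work \cite[Proposition 2.2]{JL} relies on the same chain. We use none of these
tools in our estimates. Let $P_r=e^{r\Delta}$ be the Neumann heat semigroup.
For a fixed time $t$ and constants $0\le a\leq\gamma(v)<\Lambda$, consider
\[
E(s)=\int_{as}^{\Lambda s}P_r[u(t-s)]\,dr .
\]
Equation \eqref{ks1} gives the identity
\begin{equation}\label{key}
E'(s)=P_{\Lambda s}\big[\big((\Lambda-\gamma(v))u\big)(t-s)\big]
+P_{as}\big[\big((\gamma(v)-a)u\big)(t-s)\big],
\end{equation}
in which both terms are non-negative. The proof has three steps.
\begin{itemize}
\item Step I. With $a=0$, integration of \eqref{key} bounds $v$ on finite time
intervals. Hence $\gamma(v)$ has a positive lower bound there.
\item Step II. With $a>0$, \eqref{key} gives $sE'\geq\alpha E$ for some
$\alpha>0$, so that $E(s)\leq Cs^\alpha$. By Duhamel's formula, $v$ is then
H\"older continuous in $x$.
\item Step III. We freeze the coefficient $\gamma(v)$ at a maximum point of
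$u$ and obtain $\max u\leq C+\frac12\max u$.
\end{itemize}

Several ideas have antecedents. The function $E$ is a truncated version of the
potential $w=\int_0^\infty e^{-r}P_ru\,dr$ of Fujie and Jiang \cite{FJ}, used
in the manner of the backward heat kernel monotonicity formulas of geometric
flows \cite{St}. Comparing heat kernels with different diffusivities is a known
device for reaction-diffusion systems \cite{MP}. The closest relative of Step
II is the H\"older estimate for $\int_0^t\mu u\,ds$ when $u_t=\Delta(\mu u)$
with a rough coefficient $\mu$; see \cite{CGV,FMT} and especially Bouton,
Desvillettes and Dietert \cite{BDD}, who prove it by comparison with the heat
equation and an iterated decay of oscillation. Here one differential inequality
replaces that iteration. Step III is the classical freezing of coefficients,
which is known to require regularity in $x$ only \cite{Br}.

Section 2 collects the standard facts that we use. Theorem \ref{TH1} is proved
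in Section 3 and Theorem \ref{TH2} in Section 4.

\section{Preliminaries}

We quote two results. The first is the usual local theory, which comes from
Amann's work \cite{Am}; see \cite[Proposition 2.1]{JLZ}. We state it for the
class of data in which it is recalled in \cite[Section 2]{XJ}.

\begin{theorem}\label{local}
Assume \eqref{A0} and \eqref{ini}. There are $\Tm\in(0,\infty]$ and a unique
classical solution
$(u,v)\in C(\bar\Omega\times[0,\Tm);\mathbb{R}^2)\cap
C^{2,1}(\bar\Omega\times(0,\Tm);\mathbb{R}^2)$ of \eqref{ks} with $u\geq0$ and
$v>0$. If $\Tm<\infty$, then $u$ is unbounded on $\bar\Omega\times[0,\Tm)$.
\end{theorem}

The second concerns only the equation $z_t=\Delta z$. Let $p(r,x,y)$ be the
kernel of $P_r$. It is positive and symmetric in $(x,y)$, and $P_r1=1$, so that
$\|P_rf\|_\infty\leq\|f\|_\infty$. Moreover,
\begin{equation}\label{comm}
P_r\Delta f=\Delta P_rf=\partial_rP_rf\qquad
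\text{if } f\in C^2(\bar\Omega)\text{ and }\nabla f\cdot\nu=0
\text{ on }\partial\Omega .
\end{equation}
Throughout the paper, $\hat r=\min\{r,1\}$.

\begin{theorem}\label{gauss}
There is $C_0=C_0(\Omega)>1$ such that, for $r>0$ and $x,y\in\bar\Omega$,
\begin{align}
p(r,x,y)&\geq C_0^{-1}\,\hat r^{-N/2}e^{-C_0|x-y|^2/r},\label{low}\\
\big(p+\hat r^{1/2}|\nabla_xp|+\hat r|\partial_rp|\big)(r,x,y)
&\leq C_0\,\hat r^{-N/2}e^{-|x-y|^2/(C_0r)}.\label{up}
\end{align}
\end{theorem}

For $r\leq1$, see \cite{CK} or \cite{GS} for \eqref{low}, and \cite{EI} or
\cite[Theorem 2.2]{Mo} for \eqref{up}. For $r>1$ the statement only says that
$p$, $1/p$, $\nabla_xp$ and $\partial_rp=\Delta_xp$ are bounded. This follows
from the case $r=1$, because $p(r,x,y)=\int_\Omega p(1,x,z)p(r-1,z,y)\,dz$.

We draw two consequences. For $\theta\in(0,1]$, let
\[
\|f\|_{C^{0,\theta}}=\|f\|_\infty+\sup_{x\neq y}\frac{|f(x)-f(y)|}{|x-y|^\theta}.
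\]
Since $\Omega$ is smooth, $\|\cdot\|_{C^{0,1}}$ is equivalent to
$\|\cdot\|_{W^{1,\infty}}$.

\begin{lemma}\label{harnack}
For every $K\geq1$ there is $H=H(K,\Omega)\geq1$ such that $P_rf\leq HP_{r'}f$
whenever $0\le f\in C(\bar\Omega)$ and $0<r\leq r'\leq Kr$.
\end{lemma}

\begin{proof}
Put $\kappa=\max\{K,C_0^2\}$ and $H=C_0^2\kappa^{N/2}$. By \eqref{low} and
\eqref{up}, $p(\varepsilon,x,y)\leq Hp(\kappa\varepsilon,x,y)$ for all
$\varepsilon>0$. If $r<r'$, take $\varepsilon=(r'-r)/(\kappa-1)\in(0,r]$. Then
$P_rf=P_\varepsilon P_{r-\varepsilon}f\leq
HP_{\kappa\varepsilon}P_{r-\varepsilon}f=HP_{r'}f$.
\end{proof}

\begin{lemma}\label{smooth}
There is $C=C(\Omega)$ such that, for $r>0$, $\theta\in(0,1]$ and
$x\in\bar\Omega$,
\begin{gather}
\|P_rf\|_\infty\leq C\hat r^{-N/2}\|f\|_1,\label{s1}\\
\|P_rf\|_{C^{0,\theta}}\leq C\hat r^{-\theta/2}\|f\|_\infty,\qquad
\|P_rf\|_{C^{0,1}}\leq C\|f\|_{C^{0,1}},\label{s2}\\
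\int_\Omega|\partial_rp(r,x,y)|\,|x-y|^\theta\,dy\leq C\hat r^{\theta/2-1}.
\label{s3}
\end{gather}
\end{lemma}

\begin{proof}
Estimate \eqref{s1} is immediate from \eqref{up}. Integrating \eqref{up} gives
\[
\int_\Omega\big(\hat r^{1/2}|\nabla_xp|+\hat r|\partial_rp|\big)(r,x,y)\,
|x-y|^\beta\,dy\leq C\hat r^{\beta/2},\qquad 0\leq\beta\leq1,
\]
which contains \eqref{s3}. The case $\beta=0$ yields
$|P_rf(x)-P_rf(y)|\leq C\min\{1,\hat r^{-1/2}|x-y|\}\|f\|_\infty$, and hence
the first part of \eqref{s2}. The second part follows from the case $\beta=1$
and the formula $\nabla P_rf(x)=\int_\Omega\nabla_xp(r,x,y)(f(y)-f(x))\,dy$.
\end{proof}

From now on, $(u,v)$ is the solution given by Theorem \ref{local}. We record
three well-known properties.

\begin{lemma}\label{basic}
For $0\leq t<\Tm$ we have $\|u(t)\|_1=\|u_0\|_1$ and
\begin{equation}\label{duh}
v(t)=e^{-t/\tau}P_{t/\tau}v_0
+\frac1\tau\int_0^te^{-s/\tau}P_{s/\tau}[u(t-s)]\,ds .
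\end{equation}
Moreover, there is a constant $v_*>0$ such that $v\geq v_*$ on
$\bar\Omega\times[0,\Tm)$.
\end{lemma}

\begin{proof}
Mass is conserved by \eqref{ks1} and \eqref{ks3}, and \eqref{duh} is Duhamel's
formula for \eqref{ks2}. If $t\leq2$, the first term of \eqref{duh} is at least
$e^{-2/\tau}\min v_0$. If $t>2$, the part $1\leq s\leq2$ of the second term is
at least $c(\Omega,\tau)\|u_0\|_1>0$, by \eqref{low}.
\end{proof}

\section{Global existence with bounded motility}

In this section we assume \eqref{A0}, \eqref{A1} and \eqref{ini}. Then
\[
\Lambda:=\frac1\tau+\sup_{\xi\geq v_*}\gamma(\xi)<\infty,\qquad\text{and}\qquad
\Lambda-\gamma(v)\geq\frac1\tau\quad\text{on }\bar\Omega\times[0,\Tm).
\]
We begin with the monotonicity formula.

\begin{lemma}\label{mono}
Let $x\in\bar\Omega$ and $t\in(0,\Tm)$. Let $a\geq0$ be a constant such that
$\gamma(v)\geq a$ on $\bar\Omega\times[0,t]$, and set
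\[
E(s)=\int_{as}^{\Lambda s}P_r[u(t-s)](x)\,dr,\qquad 0\leq s\leq t .
\]
Then $E\in C([0,t])\cap C^1((0,t))$, $E(0)=0$,
$E(t)\leq\Lambda t\|u_0\|_\infty$, and
\begin{equation}\label{mon}
\tau E'(s)\geq P_{\Lambda s}[u(t-s)](x),\qquad 0<s<t .
\end{equation}
\end{lemma}

\begin{proof}
The regularity of $E$ follows from that of $u$, and the bound on $E(t)$ from
$P_ru_0\leq\|u_0\|_\infty$. By \eqref{ks1}, \eqref{ks3} and \eqref{comm}, we
have $P_r[u_t]=\partial_rP_r[u\gamma(v)]$ at positive times. Hence, with $u$
and $v$ taken at time $t-s$,
\begin{align*}
E'(s)&=\Lambda P_{\Lambda s}[u](x)-aP_{as}[u](x)
-\int_{as}^{\Lambda s}\partial_rP_r[u\gamma(v)](x)\,dr\\
&=P_{\Lambda s}[(\Lambda-\gamma(v))u](x)+P_{as}[(\gamma(v)-a)u](x).
\end{align*}
Since $u\geq0$, $\Lambda-\gamma(v)\geq1/\tau$ and $\gamma(v)\geq a$, this gives
\eqref{mon}.
\end{proof}

The choice $a=0$ is always allowed, and it bounds the signal.

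\begin{corollary}\label{vbound}
There is $C=C(\Omega,\tau,\Lambda)$ such that
$\|v(t)\|_\infty\leq\|v_0\|_\infty+Ct\|u_0\|_\infty$ for $0\leq t<\Tm$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{mono} with $a=0$ and Lemma \ref{harnack} with
$K=\Lambda\tau$. They give
\[
P_{s/\tau}[u(t-s)](x)\leq HP_{\Lambda s}[u(t-s)](x)\leq H\tau E'(s).
\]
By \eqref{duh}, it follows that
$v(x,t)\leq\|v_0\|_\infty+HE(t)\leq\|v_0\|_\infty+H\Lambda t\|u_0\|_\infty$.
\end{proof}

In the next three statements we suppose that $T\in(0,\Tm]$ and
$a\in(0,\frac1{2\tau}]$ satisfy
\begin{equation}\label{nondeg}
\gamma(v)\geq a\quad\text{on }\bar\Omega\times[0,T).
\end{equation}
All constants may depend on $\Omega$, $\tau$, $\gamma$, $a$ and the initial
data, but not on $T$.

\begin{lemma}\label{decay}
Under \eqref{nondeg}, there are $\alpha\in(0,1)$ and $C>0$ such that
\[
\|P_{as}[u(t-s)]\|_\infty\leq C\hat s^{\alpha-1},\qquad 0<s\leq t<T .
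\]
\end{lemma}

\begin{proof}
For $s>1$ the claim follows from \eqref{s1} and the conservation of mass, so
let $s\leq\hat t$. Fix $x\in\bar\Omega$ and let $E$ be as in Lemma \ref{mono}.
Lemma \ref{harnack} with $K=\Lambda/a$ gives
\begin{equation}\label{two}
H^{-1}(\Lambda-a)s\,P_{as}[u(t-s)](x)\leq E(s)
\leq H\Lambda s\,P_{\Lambda s}[u(t-s)](x).
\end{equation}
By the right inequality and \eqref{mon}, $sE'\geq\alpha E$ on $(0,\hat t)$,
where $\alpha=(H\Lambda\tau)^{-1}\in(0,1)$. Thus $s^{-\alpha}E(s)$ is
non-decreasing on $(0,\hat t]$.

Next, $E(\hat t)\leq C\hat t$. For $t\leq1$ this is part of Lemma \ref{mono}.
For $t>1$ it follows from \eqref{s1} and the conservation of mass, since
$r\geq a$ in the integral defining $E(1)$. Therefore
\[
E(s)\leq(s/\hat t)^\alpha E(\hat t)\leq Cs^\alpha,
\]
and the left inequality in \eqref{two} completes the proof.
\end{proof}

\begin{corollary}\label{holder}
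Under \eqref{nondeg}, $\|v(t)\|_{C^{0,\alpha}}\leq C$ for $0\leq t<T$.
\end{corollary}

\begin{proof}
Write $P_{s/\tau}=P_{(1/\tau-a)s}P_{as}$ and recall that
$1/\tau-a\geq1/(2\tau)$. By \eqref{duh}, \eqref{s2} and Lemma \ref{decay},
\[
\|v(t)\|_{C^{0,\alpha}}\leq C\|v_0\|_{C^{0,1}}
+C\int_0^\infty e^{-s/\tau}\,\hat s^{-\alpha/2}\,\hat s^{\alpha-1}\,ds\leq C .
\qedhere
\]
\end{proof}

We can now bound the density.

\begin{proposition}\label{ubound}
Under \eqref{nondeg}, $\|u(t)\|_\infty\leq C$ for $0\leq t<T$.
\end{proposition}

\begin{proof}
By Lemma \ref{basic} and Corollary \ref{holder}, $v$ takes its values in a
fixed compact subset of $(0,\infty)$, on which $\gamma$ is Lipschitz
continuous. Hence
\begin{equation}\label{gh}
|\gamma(v(x,t))-\gamma(v(y,t))|\leq C|x-y|^\alpha,\qquad
x,y\in\bar\Omega,\quad 0\leq t<T .
\end{equation}
Fix $T'\in(0,T)$. Let $U$ be the maximum of $u$ on $\bar\Omega\times[0,T']$,
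attained at $(x,t)$. If $t=0$, then $U=\|u_0\|_\infty$. Otherwise set, for
$0\leq s\leq t$,
\[
\rho(s)=\int_0^s\gamma(v(x,t-\sigma))\,d\sigma\geq as,\qquad
F(s)=P_{\rho(s)}[u(t-s)](x).
\]
Then $F\in C([0,t])\cap C^1((0,t))$ and $F(0)=U$. Using again
$P_r[u_t]=\partial_rP_r[u\gamma(v)]$, we find
\[
F'(s)=\int_\Omega(\partial_rp)(\rho(s),x,y)\,
\big[\gamma(v(x,t-s))-\gamma(v(y,t-s))\big]\,u(y,t-s)\,dy .
\]
By \eqref{gh} and \eqref{s3}, $|F'(s)|\leq C_1Us^{\alpha/2-1}$ for
$0<s<\hat t$, where $C_1$ does not depend on $T'$. Choose $h\in(0,1]$ with
$2C_1h^{\alpha/2}/\alpha\leq1/2$. Integrating over $(0,\min\{h,t\})$, we obtain
\[
U\leq F(\min\{h,t\})+\tfrac12U .
\]
If $t\leq h$, then $F(t)\leq\|u_0\|_\infty$. If $t>h$, then
$F(h)\leq C\min\{ah,1\}^{-N/2}\|u_0\|_1$ by \eqref{s1} and the conservation of
mass. In both cases $U$ is bounded independently of $T'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH1}]
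Suppose that $\Tm<\infty$. By Lemma \ref{basic} and Corollary \ref{vbound}, the
range of $v$ lies in a compact subset of $(0,\infty)$. Since $\gamma$ is
positive and continuous, \eqref{nondeg} holds with $T=\Tm$ and some small
$a>0$. Proposition \ref{ubound} shows that $u$ is bounded on
$\bar\Omega\times[0,\Tm)$, which contradicts Theorem \ref{local}. Hence
$\Tm=\infty$. Uniqueness and regularity are part of Theorem \ref{local}.
\end{proof}

\section{Uniform-in-time boundedness with non-degenerate motility}

The constants in Proposition \ref{ubound} do not depend on $T$, so no further
estimate on $u$ is needed.

\begin{proof}[Proof of Theorem \ref{TH2}]
The solution is global by Theorem \ref{TH1}. By \eqref{A0} and \eqref{A2},
$\inf_{\xi\geq v_*}\gamma(\xi)>0$, so \eqref{nondeg} holds with $T=\infty$ and
some small $a>0$. Proposition \ref{ubound} gives
$\sup_{t\geq0}\|u(t)\|_\infty\leq C$. By \eqref{duh} and \eqref{s2} with
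$\theta=1$, we conclude that
\[
\|v(t)\|_{C^{0,1}}\leq C\|v_0\|_{C^{0,1}}
+C\int_0^\infty e^{-s/\tau}\,\hat s^{-1/2}\,ds\leq C,\qquad t\geq0 .\qedhere
\]
\end{proof}

\begin{remark}
The same proof applies without \eqref{A2} whenever $v$ is known to be bounded
uniformly in time. It therefore also replaces the regularity part of
\cite[Theorems 1.3 and 1.4]{XJ}, which concern motilities decaying at
prescribed rates. We do not reprove the uniform bounds on $v$ that those two
results require.
\end{remark}

\end{document}
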